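\documentclass[a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Len}{\mathcal{L}_{\mathbb{H}^2}}
\newcommand{\CLY}{C_{\mathrm{LY}}^{\mathrm{rot}}}
\newcommand{\dist}{\operatorname{dist}_{\mathbb{H}^2}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Global existence for the Willmore flow with boundary via an elementary length estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
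\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} Schlierf and, independently, Eichmann proved that the Willmore flow of a cylindrical surface of revolution with Dirichlet boundary data exists for all times and converges, provided that the initial energy does not exceed a Li-Yau type threshold $\CLY$. The core of both proofs is a bound for the hyperbolic length of the profile curves, obtained by contradiction from the analysis of a singular weak limit.

We prove this bound directly and with an explicit constant, using only calculus in one variable. Below the threshold, one trigonometric identity controls the total variation of the logarithm of the distance to any point of the rotation axis, and the length bound follows. We recover the theorem on the flow, including the case of equality, as well as the existence of minimizers below $\CLY$.
\end{abstract}

\bigskip
\noindent\textbf{Keywords:} Willmore flow, surfaces of revolution, Dirichlet boundary conditions, Li-Yau inequality, hyperbolic length.

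\noindent\textbf{MSC(2020)}: 53E40, 49Q10 (primary), 35B40, 35K41 (secondary).

\section{Introduction}

The \emph{Willmore energy} measures how much a surface bends, and it is studied both in conformal geometry and in models of elastic membranes. For an immersion $f\colon\Sigma\to\R^3$ of a compact oriented surface it is
\[
    \W(f)=\int_\Sigma H^2\dd\mu_f,
\]
where $H$ is the average of the principal curvatures with respect to the unit normal $N$ and $\mu_f$ is the area measure. Its critical points, the \emph{Willmore surfaces}, solve $\Delta H+|A^0|^2H=0$, with $A^0$ the trace-free second fundamental form.

When $\Sigma$ has a boundary, the Dirichlet conditions fix the position $f|_{\partial\Sigma}$ and the outer unit co-normal $\nu_f$. The corresponding $L^2$-gradient flow with initial datum $f_0$ is the \emph{Willmore flow}
\begin{equation}\label{eq:flow}
    \begin{cases}
        \partial_tf=-(\Delta H+|A^0|^2H)N&\text{in $[0,T)\times\Sigma$},\\
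        f(0)=f_0&\text{in $\Sigma$},\\
        f=f_0,\quad\nu_f=\nu_{f_0}&\text{on $[0,T)\times\partial\Sigma$}.
    \end{cases}
\end{equation}
We consider it for surfaces of revolution. Thus $\Sigma$ is the cylinder $C=[0,1]\times\Sp^1$ and
\[
    f_u(x_1,x_2)=\bigl(u^{(1)}(x_1),\,u^{(2)}(x_1)\cos x_2,\,u^{(2)}(x_1)\sin x_2\bigr)
\]
for an immersed \emph{profile curve} $u\colon[0,1]\to\Hy=\R\times(0,\infty)$. The hyperbolic length of $u$ is $\Len(u)=\int_0^1|\partial_xu|/u^{(2)}\dd x$.

\subsection{State of the art}

Closed surfaces with energy less than $8\pi$ are embedded, by the inequality of Li and Yau \cite{LY82}. Below the same level, the Willmore flow converges for spheres \cite{KS04} and for tori of revolution \cite{DMSS24}.

For the Dirichlet problem, Eichmann and Grunau \cite{EG19} found minimizers among surfaces of revolution with horizontal clamping when the infimum is less than $4\pi$. The parabolic theory is due to Schlierf \cite{Sch24a}. He showed that a rotationally symmetric solution of \eqref{eq:flow} is global and converges whenever the hyperbolic length of its profile curves stays bounded, and he gave a first energy condition which guarantees this. The problem is thereby reduced to a question about curves: up to which energy level is the hyperbolic length controlled by the boundary data?

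Two independent works raised this level to the threshold $\CLY$ recalled below. Schlierf \cite{Sch24b} takes a sequence of curves whose lengths diverge. He first bounds their diameters, using an energy quantization theorem from \cite{Sch23} and a study of curves of infinite length. He then passes to a limit varifold by Allard's compactness theorem, finds a point of density at least two on the axis, and contradicts the boundary version of Simon's monotonicity formula \cite{Sim93,NP20}. Eichmann \cite{Eic24} passes to a singular limit in the framework of Choksi and Veneroni \cite{CV13}. He estimates its energy by solving a minimization problem with a singular boundary condition, using the classification of hyperbolic elastica \cite{LS84}. The two thresholds agree by \cite[Appendix D]{Sch24b}. For minimizers, see also the work of Eichmann and Sch\"atzle \cite{ES24}, which covers all but degenerate boundary data.

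\subsection{Main results}

Identify $\R^2$ with $\mathbb{C}$, so that real numbers $h$ are the points of the rotation axis. Dirichlet data for $f_u$ amount to points $p_0,p_1\in\Hy$ and directions $\tau_0,\tau_1\in\Sp^1$ with
\begin{equation}\label{eq:bc}
    u(y)=p_y,\qquad\frac{\partial_xu(y)}{|\partial_xu(y)|}=\tau_y\qquad(y=0,1).
\end{equation}
The threshold of \cite{Sch24b} is
\[
    \CLY(p,\tau)=8\pi-2\sup_{z\in\R\times\{0\}\times\{0\}}\int_{\partial C}\frac{\langle\nu_{f_u},f_u-z\rangle}{|f_u-z|^2}\dd\ell,
\]
where $u$ is any curve satisfying \eqref{eq:bc} and $\dd\ell$ is the induced length element. The integrand is constant on each boundary circle, and these circles have lengths $2\pi p_y^{(2)}$. Hence
\begin{equation}\label{eq:cly}
    \CLY(p,\tau)=8\pi-4\pi\sup_{h\in\R}B(h),\qquad
    B(h)\coloneqq p_y^{(2)}\,\frac{\langle\tau_y,p_y-h\rangle}{|p_y-h|^2}\bigg|_{y=0}^1.
\end{equation}

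We give new proofs of the two theorems of \cite{Sch24b}. The first is the stationary one.

\begin{theorem}\label{thm:min}
    Let $M_{p,\tau}$ be the infimum of $\W(f_u)$ over all immersions $u\in W^{2,2}([0,1],\Hy)$ with \eqref{eq:bc}. If $M_{p,\tau}<\CLY(p,\tau)$, then there is a smooth minimizer $u$, and $f_u$ is a Willmore surface.
\end{theorem}

The second is the main theorem of \cite{Sch24b} and of \cite{Eic24}.

\begin{theorem}\label{thm:flow}
    Suppose that the smooth immersion $u_0\colon[0,1]\to\Hy$ satisfies \eqref{eq:bc} and
    \[
        \W(f_{u_0})\leq\CLY(p,\tau).
    \]
    Then every maximal solution $f_u\colon[0,T)\times C\to\R^3$ of \eqref{eq:flow} with $f_0=f_{u_0}$ has $T=\infty$. After reparametrization, it converges smoothly as $t\to\infty$ to a Willmore surface of revolution with the same Dirichlet data.
\end{theorem}

Both follow from an explicit estimate, Proposition~\ref{prop:length}. It says that a profile curve with \eqref{eq:bc} and $\W(f_u)\leq\CLY(p,\tau)-8\pi\varepsilon$, where $\varepsilon>0$, satisfies
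\[
    \Len(u)\leq(\Gamma+20)\,e^{4\Gamma},\qquad\Gamma=\dist(p_0,p_1)+\frac{20}{\varepsilon}.
\]
The proof of this estimate quotes no other result and involves no sequences of curves, weak limits or elastica. It replaces the arguments of \cite{Sch24b,Eic24} described above. To pass from the length bound to Theorem~\ref{thm:flow} we use the convergence criterion of \cite{Sch24a}, just as both earlier proofs do. The criterion is stated as Theorem~\ref{thm:criterion} and is not reproved here.

\subsection{Strategy of proof and outline}

Fix a point $h$ of the axis and let $q$ be the derivative of $\log|u-h|$ with respect to hyperbolic arc length. It takes values in $[-1,1]$. We write $q'$ as a difference of two squares, and the energy threshold then keeps the oscillation of $q$ below $2$. So $q$ stays away from one of the values $\pm1$. The same two squares also bound $\int|q|(1-|q|)$. Consequently the positive or the negative part of $q$ has bounded integral. Since $\int q$ is fixed by the boundary data, $\int|q|$ is bounded, uniformly in $h$. This keeps the curve away from the axis and from infinity at the same time, and it bounds the length.

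Several ingredients come from earlier work. The formula for $q'$ is a one-dimensional form of Simon's monotonicity identity, see Remark~\ref{rem:meaning}, and the idea of applying that identity at points of the axis is Schlierf's \cite{Sch24b}. The completion of squares is the one behind the relation of Bryant and Griffiths \cite{BG86} between Willmore and hyperbolic elastic energy. The observation that bounded energy forces long profile curves to become nearly vertical, which appears here as \eqref{eq:twenty}, was used together with inversions in \cite[Lemmas 4.2 and 4.3]{EG19} and \cite{Sch24a}. What appears to be new is the step from the oscillation of $q$ to its $L^1$-norm, which removes the need for a limit object.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:est} contains the estimates for $q$, and Section~\ref{sec:proofs} the length bound and the proofs of the theorems. Appendix~\ref{app:reg}, which is needed only for Theorem~\ref{thm:min}, gives the standard regularity argument for minimizers.

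\section{Geometric preliminaries and notation}\label{sec:prelim}

\subsection{The tangent angle}

The symbols $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are always Euclidean. Let $u\in W^{2,2}([0,1],\Hy)$ be an immersion. We reparametrize it by hyperbolic arc length $s\in[0,L]$, where $L=\Len(u)$, and denote derivatives in $s$ by a prime. Then $|u'|=u^{(2)}$, so
\begin{equation}\label{eq:theta}
    u'=u^{(2)}e^{i\theta}\qquad\text{for some }\theta\in W^{1,2}(0,L).
\end{equation}
With respect to the normal generated by $ie^{i\theta}$, the principal curvatures of $f_u$ are $\theta'/u^{(2)}$ and $-\cos\theta/u^{(2)}$. The area element is $(u^{(2)})^2\dd s\dd x_2$. Therefore
\begin{equation}\label{eq:energy}
    \W(f_u)=\frac\pi2\int_0^L(\theta'-\cos\theta)^2\dd s.
\end{equation}
We shall repeatedly use that, for every $\alpha\in W^{1,2}(0,L)$,
\begin{equation}\label{eq:square}
    (\alpha'\pm\cos\alpha)^2=(\alpha')^2+\cos^2\alpha\pm2(\sin\alpha)'.
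\end{equation}

\subsection{The convergence criterion}

Solutions of \eqref{eq:flow} are understood to be smooth. For variations which preserve the Dirichlet data, the classical first variation formula reads
\begin{equation}\label{eq:variation}
    \frac{\dd}{\dd t}\W(f)=\int_C(\Delta H+|A^0|^2H)\,\langle N,\partial_tf\rangle\dd\mu_f.
\end{equation}
Along \eqref{eq:flow}, the right-hand side equals $-\int_C|\partial_tf|^2\dd\mu_f$. The flow preserves rotational symmetry, see \cite{Sch24a}, which justifies writing solutions as $f_u$. We use the following published result, which contains no assumption on the energy.

\begin{theorem}[{\cite[Theorems 3.14 and 4.5]{Sch24a}}]\label{thm:criterion}
    Let $f_u\colon[0,T)\times C\to\R^3$ be a maximal solution of \eqref{eq:flow} with $\sup_{0\leq t<T}\Len(u(t))<\infty$. Then $T=\infty$, and suitable reparametrizations of $f_{u(t)}$ converge smoothly to a Willmore surface of revolution as $t\to\infty$.
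\end{theorem}

\section{Fundamental estimates for profile curves}\label{sec:est}

Throughout this section, $u$ is a $W^{2,2}$-immersion with boundary data \eqref{eq:bc}, reparametrized as in \eqref{eq:theta}, and $h\in\R$ is arbitrary. Set
\[
    \varphi=\arg(u-h)\in(0,\pi),\qquad\omega=2\varphi-\theta,\qquad q=\bigl(\log|u-h|\bigr)'.
\]
These functions belong to $W^{1,2}(0,L)$. Since $q=u^{(2)}\langle e^{i\theta},u-h\rangle/|u-h|^2$, the boundary term in \eqref{eq:cly} is
\begin{equation}\label{eq:B}
    B(h)=q(L)-q(0).
\end{equation}

\begin{lemma}\label{lem:identity}
    We have
    \begin{equation}\label{eq:first}
        2q=\sin\theta+\sin\omega,\qquad2\varphi'=\cos\omega-\cos\theta.
    \end{equation}
    In particular $|q|\leq1$. Moreover, almost everywhere,
    \begin{equation}\label{eq:key}
        8q'=(\omega'+\cos\omega)^2-(\theta'-\cos\theta)^2.
    \end{equation}
\end{lemma}
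\begin{proof}
    Differentiate the complex logarithm of $u-h$ and use $u^{(2)}=|u-h|\sin\varphi$:
    \begin{equation}\label{eq:log}
        q+i\varphi'=\frac{u'}{u-h}=\sin\varphi\;e^{i(\theta-\varphi)}=\frac{e^{i\theta}-e^{-i\omega}}{2i}.
    \end{equation}
    The real and imaginary parts give \eqref{eq:first}. As $2\varphi'=\theta'+\omega'$, the second equation in \eqref{eq:first} says that $\omega'-\cos\omega=-(\theta'+\cos\theta)$. Applying \eqref{eq:square} first to $\omega$ and then to $\theta$, we get
    \begin{align*}
        (\omega'+\cos\omega)^2&=(\theta'+\cos\theta)^2+4(\sin\omega)'\\
        &=(\theta'-\cos\theta)^2+4(\sin\theta+\sin\omega)',
    \end{align*}
    which is \eqref{eq:key}.
\end{proof}

\begin{remark}\label{rem:meaning}
    The following interpretation is not needed in the proofs. The image of $u$ under inversion in a circle centered at $h$ has tangent angle $\omega+\pi$. So \eqref{eq:key} describes how the energy density in \eqref{eq:energy} changes under inversion. With $z=(h,0,0)$ one also has
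    \[
        \frac{(\omega'+\cos\omega)^2}{16\,(u^{(2)})^2}=\Bigl(\frac H2+\frac{\langle f_u-z,N\rangle}{|f_u-z|^2}\Bigr)^2,
    \]
    which is the non-negative integrand in Simon's monotonicity formula \cite{Sim93}.
\end{remark}

For the rest of the section we assume that, for some $\varepsilon>0$,
\begin{equation}\label{eq:gap}
    \W(f_u)\leq\CLY(p,\tau)-8\pi\varepsilon.
\end{equation}

\begin{lemma}\label{lem:osc}
    Under \eqref{eq:gap}, we have $\max q-\min q\leq2(1-\varepsilon)$ and
    \begin{equation}\label{eq:twenty}
        \int_0^L\bigl((\theta')^2+\cos^2\theta\bigr)\dd s\leq20,\qquad
        \int_0^L\bigl((\omega')^2+\cos^2\omega\bigr)\dd s\leq20.
    \end{equation}
\end{lemma}
\begin{proof}
    By \eqref{eq:cly} and \eqref{eq:energy}, assumption \eqref{eq:gap} means that
    \[
        \int_0^L(\theta'-\cos\theta)^2\dd s+8\sup_{\R}B\leq16(1-\varepsilon).
    \]
    Here $\sup_\R B\geq0$, because $B$ tends to zero at infinity. Also $\sup_\R B\geq\int_0^Lq'\dd s$ by \eqref{eq:B}. In view of \eqref{eq:key}, these two lower bounds give, respectively,
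    \begin{equation}\label{eq:sixteen}
        \int_0^L(\theta'-\cos\theta)^2\dd s\leq16(1-\varepsilon),\qquad
        \int_0^L(\omega'+\cos\omega)^2\dd s\leq16(1-\varepsilon).
    \end{equation}
    Integrating \eqref{eq:key} over any $[a,b]\subseteq[0,L]$ now shows that $8(q(b)-q(a))$ is the difference of two numbers in $[0,16(1-\varepsilon)]$. This proves the first claim. The bounds \eqref{eq:twenty} follow from \eqref{eq:sixteen} and \eqref{eq:square}, since $|\int_0^L2(\sin\alpha)'\dd s|\leq4$.
\end{proof}

\begin{lemma}\label{lem:variation}
    Under \eqref{eq:gap}, we have
    \[
        \int_0^L|q|\dd s\leq\Gamma\coloneqq\dist(p_0,p_1)+\frac{20}{\varepsilon}.
    \]
\end{lemma}
\begin{proof}
    At a given point, write $2|q|=a+b$ with $(a,b)=\pm(\sin\theta,\sin\omega)$, using \eqref{eq:first}. Then
    \[
        4|q|(1-|q|)=(1-a^2)+(1-b^2)-2(1-a)(1-b)\leq\cos^2\theta+\cos^2\omega.
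    \]
    By \eqref{eq:twenty}, the non-negative function $|q|(1-|q|)$ therefore has integral at most $10$.

    By Lemma~\ref{lem:osc}, there is a sign $\sigma\in\{-1,1\}$ such that $\sigma q\leq1-\varepsilon$ on all of $[0,L]$. Wherever $\sigma q>0$ we thus have $1-|q|\geq\varepsilon$. So the positive part of $\sigma q$ satisfies
    \[
        \int_0^L(\sigma q)^+\dd s\leq\frac1\varepsilon\int_0^L|q|(1-|q|)\dd s\leq\frac{10}{\varepsilon}.
    \]
    The function $z\mapsto\log|z-h|$ is $1$-Lipschitz for the hyperbolic metric, because its Euclidean gradient has length $1/|z-h|\leq1/z^{(2)}$. Hence
    \[
        \Bigl|\int_0^Lq\dd s\Bigr|=\bigl|\log|p_1-h|-\log|p_0-h|\bigr|\leq\dist(p_0,p_1).
    \]
    The claim follows by integrating $|q|=2(\sigma q)^+-\sigma q$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The constant $\Gamma$ does not depend on $h$. Two choices of $h$ now give the length bound.

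\begin{proposition}\label{prop:length}
    Let $u\in W^{2,2}([0,1],\Hy)$ be an immersion satisfying \eqref{eq:bc} and \eqref{eq:gap} for some $\varepsilon>0$. Then, with $\Gamma=\dist(p_0,p_1)+20/\varepsilon$,
    \[
        \Len(u)\leq(\Gamma+20)\,e^{4\Gamma}.
    \]
\end{proposition}
\begin{proof}
    Parametrize $u$ by hyperbolic arc length. Since $q=(\log|u-h|)'$, Lemma~\ref{lem:variation} gives
    \[
        e^{-\Gamma}|p_0-h|\leq|u(s)-h|\leq e^{\Gamma}|p_0-h|\qquad\text{for all $s\in[0,L]$ and $h\in\R$}.
    \]
    For a given $s$, the left inequality with $h=u^{(1)}(s)$ shows that $u^{(2)}(s)\geq e^{-\Gamma}p_0^{(2)}$. Now fix $h=p_0^{(1)}$. The right inequality becomes $|u-h|\leq e^{\Gamma}p_0^{(2)}$. For this $h$, equations \eqref{eq:log} and \eqref{eq:first} yield
    \[
        e^{-4\Gamma}\leq\frac{(u^{(2)})^2}{|u-h|^2}=q^2+(\varphi')^2\leq|q|+\frac{\cos^2\theta+\cos^2\omega}{2}.
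    \]
    Integrating over $[0,L]$ and using Lemma~\ref{lem:variation} and \eqref{eq:twenty}, we obtain $Le^{-4\Gamma}\leq\Gamma+20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
    With the length bound at hand, this is the direct method, as in \cite[Theorem 3.1]{EG19}. Choose $\varepsilon>0$ and a minimizing sequence $(u_n)$ whose members all satisfy \eqref{eq:gap}. Their lengths $L_n$ are bounded above by Proposition~\ref{prop:length}.

    They are also bounded away from zero. If $p_0\neq p_1$, then $L_n\geq\dist(p_0,p_1)>0$. If $p_0=p_1$, Rolle's theorem shows that each of $\cos\theta_n$ and $\sin\theta_n$ has a zero. Then \eqref{eq:twenty} gives $\pi/2\leq\int_0^{L_n}|\theta_n'|\dd s\leq\sqrt{20L_n}$.

    Regard $u_n$ and $\theta_n$ as functions of $x=s/L_n\in[0,1]$, with $\theta_n(0)\in[0,2\pi)$. By \eqref{eq:twenty}, $\int_0^1(\partial_x\theta_n)^2\dd x\leq20L_n$. Along a subsequence, therefore, $L_n\to L\in(0,\infty)$ and $\theta_n\to\theta$ uniformly and weakly in $W^{1,2}(0,1)$. From \eqref{eq:theta} we have
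    \[
        u_n^{(2)}(x)=p_0^{(2)}\exp\Bigl(L_n\int_0^x\sin\theta_n\Bigr),\qquad\partial_xu_n=L_nu_n^{(2)}e^{i\theta_n}.
    \]
    So $u_n$ converges in $C^1$ to a curve $u$ in $\Hy$ with $\partial_xu=Lu^{(2)}e^{i\theta}$. This curve is a $W^{2,2}$-immersion of constant hyperbolic speed and satisfies \eqref{eq:bc}. By \eqref{eq:energy} and the weak lower semi-continuity of the $L^2$-norm,
    \[
        \W(f_u)=\frac{\pi}{2L}\int_0^1(\partial_x\theta-L\cos\theta)^2\dd x\leq\liminf_{n\to\infty}\W(f_{u_n})=M_{p,\tau}.
    \]
    Thus $u$ is a minimizer, and Lemma~\ref{lem:reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
    By Theorem~\ref{thm:criterion}, it suffices to bound $\Len(u(t))$ on $[0,T)$. By \eqref{eq:variation}, the energy is non-increasing. If it is constant, then $\partial_tf_u=0$ and the length is constant as well. Otherwise there are $t_0\in(0,T)$ and $\varepsilon>0$ such that
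    \[
        \W(f_{u(t)})\leq\W(f_{u_0})-8\pi\varepsilon\leq\CLY(p,\tau)-8\pi\varepsilon\qquad\text{for all $t\in[t_0,T)$}.
    \]
    Every $u(t)$ satisfies \eqref{eq:bc}, so Proposition~\ref{prop:length} bounds the length on $[t_0,T)$. On $[0,t_0]$ it is bounded by continuity.
\end{proof}

\begin{remark}
    For a closed profile curve we have $p_0=p_1$ and $\tau_0=\tau_1$, hence $B\equiv0$ and $\CLY(p,\tau)=8\pi$. So Proposition~\ref{prop:length} applies with $\Gamma=20/\varepsilon$ to every torus of revolution with $\W\leq8\pi(1-\varepsilon)$. The existence of a length bound in this case is due to M\"uller and Spener \cite{MS20}, who derived it from a detailed analysis of closed constrained elastica.
\end{remark}

\appendix

\section{Regularity of minimizers}\label{app:reg}

The following fact is known, cf.\ \cite[Section 5]{EG19}. We include a proof for completeness.

\begin{lemma}\label{lem:reg}
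    If $u$ attains $M_{p,\tau}$ and has constant hyperbolic speed, then $u\in C^\infty([0,1])$ and $f_u$ is a Willmore surface.
\end{lemma}
\begin{proof}
    Each point of $[0,1]$ has a relative neighborhood on which $u$ is a reparametrization of a rotated graph $t\mapsto e^{i\beta}(t+iw(t))$. Here $\beta\in\R$ and $w\in W^{2,2}(J)$ for a compact interval $J=[t_1,t_2]$. Write $r=t\sin\beta+w\cos\beta>0$ for the distance to the axis. By \eqref{eq:energy}, the energy of this arc is $\int_JF(t,w,\dot w,\ddot w)\dd t$, where
    \[
        F=a\,(\ddot w-c)^2,\qquad a=\frac{\pi r}{2(1+\dot w^2)^{5/2}},\qquad c=\frac{(1+\dot w^2)(\cos\beta-\dot w\sin\beta)}{r}.
    \]
    The coefficients $a>0$ and $c$ are smooth functions of $(t,w,\dot w)$, so $F_w,F_{\dot w}\in L^1(J)$ along $w$. Compactly supported variations of $w$ are admissible. Integrating the Euler-Lagrange equation once gives, in the sense of distributions,
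    \[
        \frac{\dd}{\dd t}\bigl(2a\,(\ddot w-c)\bigr)=F_{\dot w}-\int_{t_1}^tF_w+\mathrm{const}.
    \]
    The right-hand side is integrable, so $a(\ddot w-c)$ is continuous on $J$ and $w\in C^2(J)$. If $w\in C^k(J)$ with $k\geq2$, then the right-hand side is in $C^{k-2}(J)$, while $a,c\in C^{k-1}(J)$. Hence $w\in C^{k+1}(J)$. By induction $w$ is smooth, and so is the constant speed parametrization $u$.

    For $\psi\in C_c^\infty((0,1))$ and small $|t|$, the surfaces $f_u+t\psi(x_1)N$ are admissible surfaces of revolution. By \eqref{eq:variation}, $\int_C(\Delta H+|A^0|^2H)\,\psi(x_1)\dd\mu_{f_u}=0$. Since $\Delta H+|A^0|^2H$ depends only on $x_1$, it vanishes.
\end{proof}

\end{document}
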